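\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EI}{\mathcal{E}^{\mathrm{I}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}[1]{\varepsilon(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ot}{\otimes}
\newcommand{\tot}{_{[0,t[}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
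\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Dimensional Subproduct Systems]{Finite Dimensional
Subproduct Systems\\ via Associated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector in an Arveson system whose Schmidt rank is finite across every
cut is shown to lie in the type~I part; no rate of decay of the Schmidt
coefficients has the same effect. Subproduct systems with finite
dimensional fibres therefore generate only type~I systems. This answers
a question of Bhat, which Tsirelson had settled in dimension two. The
fibres are then identified, through associated semigroups, with spaces
of matrix coefficients of quantum stochastic cocycles. This classifies
the systems of each constant dimension $n$, and shows that their index
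is at most $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system of inclusions
\[
S_{s+t}\subset S_s\ot S_t\quad\text{for all } s,t>0,
\]
in which $S_t$ is a finite dimensional subspace of the fibre $\cE_t$ of
an \emph{Arveson system}. The latter is a measurable family of nonzero
separable Hilbert spaces with associative identifications
$\cE_s\ot\cE_t=\cE_{s+t}$. A family of closed subspaces satisfying these
inclusions is called a \emph{subproduct system} (\cite{ShS}), or
inclusion system (\cite{BhM}). Many Arveson systems are constructed from
subproduct systems; for instance that of a quantum Markov semigroup is
generated by the spaces of its Kraus operators. Bhat asked whether a
subproduct system with $n$-dimensional fibres can generate an Arveson
system of type~II or~III, in other words one which is not Fock space.
Tsirelson showed that it cannot when $n=2$, by listing all the two
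dimensional systems, and recorded the question as open for $n\ge3$
(\cite{TsDim}). As far as we know it has remained so.

We prove that the answer is negative for every $n$, and even when the
dimensions are finite but unbounded (Theorem~\ref{bhat}). No regularity
of $t\mapsto S_t$ is assumed. This is deduced from a statement about
single vectors: \emph{if $z\in\cE_T$ has finite Schmidt rank in
$\cE_s\ot\cE_{T-s}$ for every $s$, then $z$ lies in the type~I part of
$\cE$} (Theorem~\ref{finite rank}). Finiteness of the rank cannot be
relaxed to any decay condition on the Schmidt coefficients
(Proposition~\ref{sharp}). We go on to determine the fibres
(Theorem~\ref{structure}), to classify the systems of constant dimension
$n$ by $n$-dimensional algebras with a derivation, and to find the
possible values of the index (Theorem~\ref{classification}).

The method resembles that of Lindsay and Wills (\cite{LW}). They study a
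stochastic cocycle through the semigroups obtained by slicing it against
exponential vectors, and construct cocycles by passing to limits in
conditions on these slices. In our problem there are at first no
exponential vectors, and no fixed initial space. We slice against
products of vectors chosen on the cells of a partition, bound the slices
from below by a determinant, and pass to the limit. Once a unit has been
found its slices form an evolution between finite dimensional spaces,
and a second determinant forces the type to be~I. For a subproduct
system the evolutions become semigroups, and the results of~\cite{LW}
identify their generators.

The rank one case of Theorem~\ref{finite rank} is a theorem of Arveson
(\cite{ArPath}), with origins in work of Araki and Woods (\cite{ArW}),
and we use it. The determinant inequality in Proposition~\ref{spatial}
is due to Wolf and Cirac (\cite{WoC}). Detecting the type~I part by
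counting excitations is an idea of Tsirelson and of Liebscher
(\cite{TsUnitary, Lie}; see also~\cite{BLM}). The vectors which emerge
are the continuous matrix product states of Verstraete and Cirac
(\cite{VeC}), and Lemma~\ref{datum}(b) is a continuous time form of the
intersection property of finitely correlated states (\cite{FNW}).

\subsection{General notations}

Inner products are linear in the second argument. For a vector $\xi$ in
a Hilbert space, $E_\xi$ is the map $\eta\mapsto\eta\ot\xi$ and $E^\xi$
is its adjoint. A \emph{partition} of $[a,b]$ is a finite subset
containing $a$ and $b$, and its \emph{cells} are the closed intervals
between consecutive points. Partitions are directed by inclusion. The
\emph{gaps} of a closed set $C\subset[a,b]$ containing $a$ and $b$ are
the closures of the components of $[a,b]\setminus C$. The simple tensors
in a tensor product of two Hilbert spaces form a weakly closed set,
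since they are characterised by the vanishing of $2\times2$ minors.

\subsection{Arveson systems}

Our reference is~\cite{ArBook}. By Arveson's existence theorem we may
suppose that
\[
\cE_t=\{x\in B(\Hil):\alpha_t(a)x=xa\text{ for all }a\in B(\Hil)\},
\]
where $\Hil$ is separable and $(\alpha_t)_{t\ge0}$ is a pointwise
ultraweakly continuous semigroup of normal unital $*$-endomorphisms of
$B(\Hil)$. Then $\ip xyI=x^*y$, the product of $\cE$ is the operator
product, and $x\ot\eta\mapsto x\eta$ identifies $\cE_t\ot\Hil$ with
$\Hil$. Under this identification $\alpha_t(a)=I\ot a$; equivalently
$\alpha_t(a)=\sum e_iae_i^*$ for any orthonormal basis $(e_i)$ of
$\cE_t$.

A \emph{unit} is a $C_0$-semigroup $(u_t)$ with $u_t\in\cE_t$. The
\emph{type~I part} $\EI_t$ is the closed span of the products
$u^{(1)}_{t_1}\cdots u^{(m)}_{t_m}$ of units, with $\sum t_j=t$. The
system is of type~I if $\EI=\cE$, of type~III if it has no units, and of
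type~II otherwise. We count the system with one dimensional fibres as
type~I.

A \emph{product subsystem} is a family of closed subspaces with
$\cD_s\ot\cD_t=\cD_{s+t}$. The projection onto $\cD_t\ot\Hil$ decreases
with $t$ and so is measurable; thus a nonzero product subsystem is again
an Arveson system. A subproduct system $S$ \emph{generates} the product
subsystem whose fibre at $t$ is the closed span of the spaces
$S_{t_1}\cdots S_{t_m}$ with $\sum t_j=t$.

For $\zeta\in\Hil$ and $s\ge0$ put
\[
F_s=\overline{\Lin}\{x^*\zeta:x\in\cE_s\}\quad\text{and}\quad
r_\zeta(s)=\dim F_s .
\]
Thus $F_s$ is the smallest closed subspace for which
$\zeta\in\cE_s\ot F_s$, and $r_\zeta(s)$ is the \emph{Schmidt rank} of
$\zeta$ across the cut at $s$. If $\zeta=z\omega$, with $z\in\cE_T$ and
$0\ne\omega\in\Hil$, then for $s<T$ this is the Schmidt rank of $z$ in
$\cE_s\ot\cE_{T-s}$. From the definition,
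\begin{equation}\label{nest}
x^*F_s\subset F_t\quad\text{for } s<t \text{ and } x\in\cE_{t-s}.
\end{equation}

\begin{lemma}\label{continuity}
Let $\zeta\in\Hil$.
\begin{enumerate}
\item[(a)] The projection $P_s$ onto $F_s$ is norm continuous on any set
on which $r_\zeta$ is finite and constant.
\item[(b)] If $r_\zeta$ is finite on a nonempty locally compact set $C$,
then it is constant on a nonempty relatively open subset of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density operator $\rho_s=\sum\dyad{e_i^*\zeta}{e_i^*\zeta}$ of the
functional $\ip\zeta{\alpha_s(\cdot)\zeta}$ has support $F_s$. It is
continuous in trace norm, because the preadjoint of $\alpha$ is a
$C_0$-semigroup. This gives~(a), and shows that $r_\zeta$ is lower
semicontinuous. By Baire's Theorem $r_\zeta$ is bounded on a nonempty
relatively open subset of $C$. The points of that subset at which it is
greatest form a relatively open set.
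\end{proof}

\subsection{Fock space and cocycles}

For a separable Hilbert space $\noise$, the \emph{Fock system} $\Ga$ has
as fibre $\Ga_t$ the symmetric Fock space over $L^2([0,t[;\noise)$, with
product given by concatenation. We regard $\Ga_t$ as a subspace of the
Fock space $\Ga_\infty$ over $L^2(\Real_+;\noise)$. Vectors are described
by their kernels on the simplices $\{s_1<\dots<s_m\}$, the exponential
vector $\e f$ having kernels $f(s_1)\ot\dots\ot f(s_m)$. The units of
$\Ga$ are the families $e^{\kappa t}\e{c\tot}$ with $\kappa\in\Comp$ and
$c\in\noise$. Every type~I system is isomorphic to a Fock system, and
$\dim\noise$ is its \emph{index}. The automorphisms of $\Ga$ are composed
of phases $e^{i\theta t}$, second quantisations of unitaries on $\noise$,
and Weyl operators $W(c\tot)$ (\cite{ArMem}). If $\mathsf{T}$ is a total
subset of $\noise$ containing $0$ then the exponential vectors of
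$\mathsf{T}$-valued step functions are total (see \cite{LW},
Section~1.2).

Let $V$ be an adapted family of contractions on $\init\ot\Ga_\infty$,
where $\init$ is a Hilbert space, and put
$P^{c,d}_t=E^{\e{c\tot}}V_tE_{\e{d\tot}}$. We need two facts.

First, $V$ is a left cocycle if and only if each $P^{c,d}$ is a
semigroup and, for step functions $f$ and $g$, the operator
$E^{\e{f\tot}}V_tE_{\e{g\tot}}$ is the product of these \emph{associated
semigroups} over the intervals of constancy, earlier intervals standing
to the left. No measurability is required here (\cite{LW},
Proposition~2.1 and Section~2.2).

Secondly, if $V$ is a left cocycle and $P^{0,0}$ is norm continuous, then
there are $K\in B(\init)$ and $L\in B(\init;\init\ot\noise)$ such that
\begin{equation}\label{affine}
P^{c,0}_t=\exp t(K+E^cL)\quad\text{for all } c\in\noise
\end{equation}
(\cite{LW}, Lemma~2.2, Corollary~2.5 and the identity preceding it; the
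result goes back to~\cite{LWfather}).

\subsection{Decomposable vectors}

A vector of $\cE_t$ is \emph{decomposable} if it is a simple tensor in
$\cE_s\ot\cE_{t-s}$ for all $s\in\,]0,t[$. Arveson proved that a system
whose fibres are spanned by decomposable vectors is of type~I
(\cite{ArPath}; \cite{ArBook}, Chapter~6). Products and factors of
nonzero decomposable vectors are decomposable, so in any Arveson system
these vectors span a product subsystem. Applied to that subsystem, his
result takes the following form.

\begin{thm}[\cite{ArPath}]\label{arveson}
The closed span of the decomposable vectors of $\cE_t$ is $\EI_t$. In
particular, if some fibre contains a nonzero decomposable vector then
$\cE$ has a unit.
\end{thm}

\section{Vectors of Finite Rank}

\subsection{Existence of units}

We begin by excluding type~III.

\begin{propn}\label{spatial}
Suppose that $\zeta\in\Hil$ is nonzero and that $r_\zeta$ is finite on a
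nonempty open interval. Then $\cE$ has a unit.
\end{propn}

\begin{proof}
By Lemma~\ref{continuity} there is an open interval on which $r_\zeta$
has a constant value $n\ge1$. For $s<t$ in this interval define
\[
\Phi_{s,t}:B(F_t)\to B(F_s),\qquad
X\mapsto P_s\alpha_{t-s}(X)|_{F_s}=\sum_iK_i^*XK_i .
\]
Here $(e_i)$ is an orthonormal basis of $\cE_{t-s}$ and
$K_i=e_i^*|_{F_s}$, which maps into $F_t$ by~\eqref{nest}. These maps are
unital and $\Phi_{s,t'}=\Phi_{s,t}\Phi_{t,t'}$. The modulus of the
determinant of $\Phi_{s,t}$, taken with respect to the Hilbert--Schmidt
inner products, is therefore multiplicative. It tends to $1$ as
$t\downarrow s$, by Lemma~\ref{continuity}(a). So we may fix $a<b$ such
that
\[
\nu(s,t):=-\tfrac2n\log|\det\Phi_{s,t}|
\]
satisfies $\nu(a,b)<1$, and $\nu$ is then a finite additive function of
subintervals of $[a,b]$.

Fix such a subinterval $[s,t]$. The map $x\mapsto x^*|_{F_s}$ has finite
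rank, so the basis may be chosen to make the $K_i$ orthogonal for the
Hilbert--Schmidt inner product, with $\lambda_i:=\tr K_i^*K_i$ greatest
at $i=1$. Note that $\sum\lambda_i=n$. The inequality of the arithmetic
and geometric means, applied to the squares of the $n^2$ singular values
of $\Phi_{s,t}$, gives
\[
|\det\Phi_{s,t}|^{2/n^2}\le n^{-2}\sum_{i,j}|\tr K_i^*K_j|^2
=n^{-2}\sum_i\lambda_i^2\le\lambda_1/n .
\]
Since $K_1$ is a contraction it follows that
\[
\norm{I-K_1^*K_1}\le n-\lambda_1
\le n\bigl(1-|\det\Phi_{s,t}|^{2/n^2}\bigr)\le\nu(s,t).
\]
Thus $\nu\ge0$, and there is a unit vector $x\in\cE_{t-s}$ such that
$\norm{x^*\psi}^2\ge(1-\nu(s,t))\norm\psi^2$ for all $\psi\in F_s$.

Given a partition $\cP$ of $[a,b]$, choose such a vector for each cell
and let $w_\cP\in\cE_{b-a}$ be their product, taken in order. For a fixed
unit vector $\psi\in F_a$, \eqref{nest} implies that
\[
\norm{w_\cP^*\psi}^2\ge\prod_{J}(1-\nu(J))\ge1-\nu(a,b)>0,
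\]
the product being over the cells of $\cP$. Let $w$ be a weak cluster
point of the net $(w_\cP)$. The map $x\mapsto x^*\psi$ has finite rank,
so $w\ne0$. Across any given cut $w_\cP$ is eventually a simple tensor,
so $w$ is decomposable. Theorem~\ref{arveson} now applies.
\end{proof}

\subsection{Counting excitations}

Suppose that $\cE$ has a unit $u$, scaled so that each $u_t$ is an
isometry. For an interval $J=[s,t]$, let $Q_J$ and $\Pi_J$ be the
projections on $\Hil=\cE_s\ot\cE_{t-s}\ot\Hil$ which project the middle
factor onto $\Comp u_{t-s}$ and $\EI_{t-s}$ respectively. All of these
projections commute and $Q_J\le\Pi_J$. For adjacent intervals,
$Q_{J\cup J'}=Q_JQ_{J'}$ and $\Pi_{J\cup J'}=\Pi_J\Pi_{J'}$. With
$\rho_s$ as in Lemma~\ref{continuity},
\[
\norm{(I-Q_J)\zeta}^2=\tr\rho_s(I-u_{t-s}u_{t-s}^*),
\]
so $Q_J$ and $\Pi_J$ tend strongly to $I$ as $J$ shrinks to a point.

For a partition $\cP$ put $N_\cP=\sum_J(I-Q_J)$, summed over the cells.
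This operator counts the excited cells, and increases with $\cP$. The
next lemma says that two excitations are needed in order to leave the
type~I part.

\begin{lemma}\label{two}
Let $C$ be a closed subset of $[a,b]$ containing $a$ and $b$, and let
$\zeta\in\Hil$ satisfy $\Pi_G\zeta=\zeta$ for every gap $G$ of $C$. Then
\[
\norm{(I-\Pi_{[a,b]})\zeta}^2\le\sup_{\cP\subset C}\
\sum_{J<J'}\norm{(I-Q_J)(I-Q_{J'})\zeta}^2,
\]
where the sum is over pairs of distinct cells of $\cP$.
\end{lemma}

\begin{proof}
Let $R_\cP$ be the spectral projection of $N_\cP$ for the set $\{0,1\}$,
so that $I-R_\cP\le\sum_{J<J'}(I-Q_J)(I-Q_{J'})$. As $\cP\subset C$
increases these projections decrease to a projection $R$. It suffices to
show that $\Pi_{[a,b]}R\zeta=R\zeta$. All the operators involved act on
the middle factor of $\cE_a\ot\cE_{b-a}\ot\Hil$. We therefore take
$y\in\cE_{b-a}$ fixed by $R$ and by each $\Pi_G$, and must show that
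$y\in\EI_{b-a}$. We write $u$ for the value of the unit on whichever
interval is concerned. Subtracting a multiple of $u$, we may suppose that
$y\perp u$, and then $N_\cP y=y$ for all $\cP\subset C$.

For each gap $G$ the vector $(I-Q_G)y$ has the form $u\ot y_G\ot u$ with
$y_G$ in the type~I part. Moreover $(I-Q_G)(I-Q_{G'})y=0$ for distinct
gaps. Subtracting the orthogonal sum of these vectors, we may suppose
further that $Q_Gy=y$ for every gap. Now any partition of $[a,b]$ has a
refinement which is obtained from a partition contained in $C$ by
subdividing only cells that are gaps. Hence $N_\cP y=y$ for \emph{all}
partitions $\cP$ of $[a,b]$. That is,
\[
y=\sum_Ju\ot y_J\ot u,\quad\text{where } y_J\perp u \text{ and }
\sum_J\norm{y_J}^2=\norm y^2 .
\]
For $\lambda>0$ put $w_{\cP,\lambda}=\bigotimes_J(u+\lambda y_J)$. Then
\[
\norm{w_{\cP,\lambda}-u-\lambda y}^2
=\prod_J\bigl(1+\lambda^2\norm{y_J}^2\bigr)-1-\lambda^2\norm y^2
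\le e^{\lambda^2\norm y^2}-1-\lambda^2\norm y^2 .
\]
A weak cluster point $w_\lambda$ of $(w_{\cP,\lambda})_\cP$ is
decomposable and obeys the same bound. So
$\lambda^{-1}(w_\lambda-u)\to y$ as $\lambda\to0$, and $y\in\EI_{b-a}$ by
Theorem~\ref{arveson}.
\end{proof}

\subsection{The type I part}

The slices of $\zeta$ against the unit $u$ are the contractions
\[
K_{s,t}:=u_{t-s}^*|_{F_s}:F_s\to F_t,\quad\text{which satisfy}\quad
K_{s,t'}=K_{t,t'}K_{s,t}.
\]
They play the part of the associated semigroup $P^{0,0}$.

\begin{thm}\label{finite rank}
Let $\zeta\in\Hil$ and $T>0$, and suppose that $r_\zeta(s)<\infty$ for
all $s\in\,]0,T[$. Then $\zeta\in\EI_T\ot\Hil$. Consequently $\EI_T$ is
the closure of the space of vectors in $\cE_T$ which have finite Schmidt
rank across every cut.
\end{thm}

\begin{proof}
Assume that $\norm\zeta=1$. By Proposition~\ref{spatial} there is a unit
$u$, which we scale as above. Let $O$ be the set of points of $]0,T[$
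that are interior to some interval $J$ with $\Pi_J\zeta=\zeta$. If the
interior of an interval $J$ lies in $O$ then $\Pi_J\zeta=\zeta$. Indeed
this holds for compact subintervals of the interior, by compactness and
multiplicativity, and the projections for the two remaining end pieces
tend strongly to $I$. It is therefore enough to show that the relatively
closed set $C=\,]0,T[\,\setminus O$ is empty. The same observation shows
that $C$ has no isolated points.

Suppose that $C$ is nonempty. By Lemma~\ref{continuity}, $r_\zeta$ is
constant on a nonempty relatively open subset of $C$. For $s\le t$ in
that subset, $\det K_{s,t}^*K_{s,t}$ is multiplicative, because the
spaces have equal dimension. It is also jointly continuous, because
$K_{s,t}^*K_{s,t}$ is the compression of $u_{t-s}u_{t-s}^*$ to $F_s$, and
it equals $1$ when $s=t$. Since $C$ has no isolated points, we may choose
$a<c<b$ in $C$ such that, on $C':=C\cap[a,b]$, the rank is constant and
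\[
\mu([s,t]):=-\log\det K_{s,t}^*K_{s,t}\qquad(s\le t\text{ in } C')
\]
is finite. This function is nonnegative, additive and continuous.

Let $J=[s,t]$ have its endpoints in $C'$. The eigenvalues of
$K_{s,t}^*K_{s,t}$ lie in $]0,1]$, so
$\norm{I-K_{s,t}^*K_{s,t}}\le\mu(J)$. In other words
\begin{equation}\label{one cell}
\norm{(I-Q_J)\eta}^2\le\mu(J)\norm\eta^2
\quad\text{for all }\eta\in\cE_s\ot F_s .
\end{equation}
If $J$ precedes another such interval $J'=[s',t']$, then $Q_J$ acts on
the first factor of $\cE_{s'}\ot\Hil$, and so
$(I-Q_J)\zeta\in\cE_{s'}\ot F_{s'}$. Two applications of~\eqref{one cell}
give
\[
\norm{(I-Q_{J'})(I-Q_J)\zeta}^2\le\mu(J)\mu(J').
\]
The gaps of $C'$ have their interiors in $O$. Lemma~\ref{two}, applied to
$C'\cap J$, therefore yields
\begin{equation}\label{second order}
\norm{(I-\Pi_J)\zeta}^2\le\mu(J)^2
\end{equation}
for every interval $J$ with endpoints in $C'$.

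Let $\epsilon>0$. Take a fine partition of $[a,b]$, and replace each of
its points lying outside $C'$ by the endpoints of the gap containing it.
Each cell of the new partition is either a gap or is contained in a cell
of the old one. By uniform continuity we may thus arrange that
$\mu(J)<\epsilon$ for every cell $J$ that is not a gap. Since
$\Pi_J\zeta=\zeta$ when $J$ is a gap, \eqref{second order} gives
\[
\norm{(I-\Pi_{[a,b]})\zeta}^2\le\sum_J\norm{(I-\Pi_J)\zeta}^2
\le\epsilon\,\mu([a,b]).
\]
Hence $\Pi_{[a,b]}\zeta=\zeta$, so $c\in O$, which is a contradiction.

For the last statement take $\zeta=z\omega$, and note that linear
combinations of products of units have finite rank across every cut.
\end{proof}

Where its rank is constant, $\zeta$ is a continuous matrix product state
with square-integrable coefficient.

\begin{cor}
Suppose that $r_\zeta$ is finite, nonzero and constant on $[a,b]$, where
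$a<b$. Identify $\EI$ with a Fock system whose vacuum is $u$. Then
$F_a\subset\Ga_{b-a}\ot F_b$, and there is
$L\in L^2([a,b];B(F_a)\ot\noise)$ such that this inclusion has kernels
\[
K_{a,b}\,L(s_m)\cdots L(s_1),\qquad a<s_1<\dots<s_m<b .
\]
\end{cor}

\begin{proof}
By~\eqref{nest} the theorem applies to the vectors of $F_s$, so
$F_s\subset\Ga_{t-s}\ot F_t$ for $a\le s<t\le b$. The operator $K_{s,t}$
is invertible for nearby $s$ and $t$, and hence for all. Identify each
$F_t$ with $F_a$ by means of $K_{a,t}$. The inclusions then become
$B(F_a)$-valued Fock vectors $v_{s,t}$ over $[s,t[$, with vacuum
component $I$, satisfying $v_{s,t'}=v_{t,t'}v_{s,t}$. Their one-particle
components are therefore restrictions of a single function $L$. For any
partition, multiplicativity gives the stated kernel almost everywhere on
the set where the $s_j$ lie in distinct cells. These sets exhaust the
simplex.
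\end{proof}

\subsection{Infinite rank}

The following example uses an explosive birth process, as do the
non-standard dynamical semigroups of~\cite{SHW}.

\begin{propn}\label{sharp}
Let $(\epsilon_k)_{k\ge2}$ be any sequence of positive numbers. There is
an Arveson system of type~\textup{II} with a unit vector $z\in\cE_1$,
orthogonal to $\EI_1$, which across every cut and for every $k\ge2$ lies
within distance $\epsilon_k$ of a vector of Schmidt rank at most $k$.
\end{propn}

\begin{proof}
Choose rates $q_n>0$ with $q_0=4$ and $\sum_{n\ge1}q_n^{-1}\le\frac14$,
such that $8\sum_{n\ge k-1}q_n^{-1}\le\epsilon_k^2$ for $k\ge2$. Let $X$
be the pure birth process with these rates, started at $0$ and absorbed
at $\infty$ on explosion. Write $p_t$ for its transition function and put
$q_\infty=0$. The mean explosion time is at most $\frac12$, so
$\Prob(X_1=\infty)\ge\frac12$. Also $\Prob(X_s=n)\le4/q_n$ for finite
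$n$, because $q_n\Prob(X_s=n)$ is the density of the time of leaving $n$,
a convolution one of whose factors is bounded by $q_0$.

Let $\init$ have orthonormal basis $(\psi_n)_{0\le n\le\infty}$, put
$G_t\psi_n=e^{-q_nt/2}\psi_n$, and define
\[
\Theta_t=\Theta^0_t+\Theta^1_t,\qquad \Theta^0_t(a)=G_taG_t,\qquad
\Theta^1_t(a)=\sum_{m\ne n}p_t(m,n)\ip{\psi_n}{a\psi_n}
\dyad{\psi_m}{\psi_m}.
\]
This is a continuous semigroup of normal unital completely positive maps,
which acts on diagonal operators as $p_t$. By Bhat's dilation theorem
(\cite{Bhat}; \cite{ArBook}, Chapter~8) there is an endomorphism
semigroup $\alpha$ as in Section~1.2, on a space $\Hil\supset\init$, such
that $\init\subset\cE_t\ot\init$ and $\alpha_t$ compresses to $\Theta_t$
on $B(\init)$. The state $\psi_\infty$ is invariant, so
$u_t\eta:=\alpha_t(\dyad\eta{\psi_\infty})\psi_\infty$ defines a unit of
isometries. Evaluating $\Theta_t$ on $\dyad{\psi_n}{\psi_\infty}$ shows
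that $u_t^*|_\init=G_t$.

Define $z'\in\cE_1$ by
$z'\psi_\infty=\alpha_1(\dyad{\psi_\infty}{\psi_\infty})\psi_0$, so that
$\norm{z'}^2=\Prob(X_1=\infty)$, and put $z=z'/\norm{z'}$. Let $P^{(k)}$
be the projection onto the span of
$\psi_0,\dots,\psi_{k-2},\psi_\infty$. Replacing $\psi_0$ by
$\alpha_s(P^{(k)})\psi_0$ in the definition of $z'$ produces a vector of
rank at most $k$ across the cut at $s$. Its squared distance from $z'$ is
at most $\Prob(k-1\le X_s<\infty)\le\epsilon_k^2/2$. This gives the
required approximation of $z$.

The maps $\Theta^0_t$ and $\Theta^1_t$ are the compressions of
$Q_{[0,t]}\alpha_t(\cdot)$ and $(I-Q_{[0,t]})\alpha_t(\cdot)$. On
diagonal operators they act as the diagonal and off-diagonal parts of
$p_t$. Composing them over the cells of a partition $\cP$ of $[0,1]$, we
obtain
\[
\norm{1_{\{N_\cP\le k\}}z'}^2=\Prob(X_1=\infty\text{ and $X$ changes
state in at most $k$ cells}).
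\]
This tends to $0$ with the mesh of $\cP$. On the other hand, if
$w\in\cE_1$ is a product of units then $\ip w{N_\cP w}\le M$ for some $M$
independent of $\cP$. This is because $|\ip{u_t}{u'_t}|$ is an
exponential function of $t$ for any unit $u'$. Therefore
\[
|\ip w{z'}|\le\norm w\,\norm{1_{\{N_\cP\le k\}}z'}+(M/k)^{1/2}.
\]
Letting the mesh tend to $0$, and then $k\to\infty$, shows that
$z\perp\EI_1$.
\end{proof}

\section{Subproduct Systems and Cocycles}

\subsection{Bhat's question}

\begin{thm}\label{bhat}
Let $S$ be a nonzero subproduct system in an Arveson system, and suppose
that $\dim S_t<\infty$ for all $t>0$. Then the Arveson system generated
by $S$ is of type~\textup{I}.
\end{thm}

\begin{proof}
We may suppose that $\cE$ is the system generated by $S$. A vector of
$S_t$ has Schmidt rank at most $\dim S_s$ across the cut at $s$. Hence
$S_t\subset\EI_t$ by Theorem~\ref{finite rank}, and so $\cE=\EI$.
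\end{proof}

\begin{rem}
An abstract subproduct system, given by associative isometries
$S_{s+t}\to S_s\ot S_t$, generates a product system by an inductive limit
(\cite{BhM}). That limit can fail to be separable or measurable. Bhat's
question concerns the case where it is an Arveson system, and then the
theorem applies.
\end{rem}

From now on we may therefore work in a Fock system $\Ga$. Its vacuum unit
is denoted $u$.

\subsection{Systems from algebras}

By a \emph{datum} $\bB=(B,\delta,\ell)$ we mean a finite dimensional
unital complex algebra $B$, a derivation $\delta$ of $B$, and an element
$\ell\in B\ot\noise$, subject to the following condition. Writing
$\ell^c=(\id\ot\langle c|)\ell$, the elements $\delta^j(\ell^c)$ with
$j\ge0$ and $c\in\noise$ generate $B$ as a unital algebra.

Put $\sigma_s=e^{s\delta}$, and let $y_t\in B\ot\Ga_t$ have vacuum
component $1$ and kernels
\[
\sigma_{s_1}(\ell)\cdots\sigma_{s_m}(\ell)\in B\ot\noise^{\ot m},
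\qquad 0<s_1<\dots<s_m<t .
\]
These are square-summable, since they are bounded by the $m$th power of a
constant and the simplex has volume $t^m/m!$. For $x\in\Ga_t$ put
$Y_t(x)=(\id\ot\langle x|)y_t$. Thus $Y^f_t:=Y_t(\e{f\tot})$ is the
solution of
\begin{equation}\label{ode}
\tfrac{d}{dt}Y^f_t=Y^f_t\,\sigma_t(\ell^{f(t)}),\qquad Y^f_0=1,
\end{equation}
and consequently
\begin{equation}\label{twisted}
Y_{s+t}(xy)=Y_s(x)\,\sigma_s(Y_t(y))\quad\text{for } x\in\Ga_s,\
y\in\Ga_t .
\end{equation}
Define
\[
S^\bB_t=\{(\theta\ot\id)y_t:\theta\in B^*\}=(\Ker Y_t)^\perp .
\]

\begin{lemma}\label{datum}
Let $\bB$ be a datum.
\begin{enumerate}
\item[(a)] Each $Y_t$ maps onto $B$, and $S^\bB$ is a subproduct system
whose fibres all have dimension $\dim B$.
\item[(b)] For $a,b,c>0$,
$\ (S^\bB_{a+b}\ot\Ga_c)\cap(\Ga_a\ot S^\bB_{b+c})=S^\bB_{a+b+c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\theta\in B^*$ vanishes on the range of $Y_t$. Then
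$\theta(1)=0$, and
$\theta(\sigma_{s_1}(\ell^{c_1})\cdots\sigma_{s_m}(\ell^{c_m}))$ vanishes
on the simplex, and so by analyticity for all real $s_j$. Differentiation
at the origin shows that $\theta=0$. By~\eqref{twisted}, $xy$ lies in
$\Ker Y_{s+t}$ whenever $x\in\Ker Y_s$ or $y\in\Ker Y_t$, and this is the
subproduct property.

(b) The orthogonal complement of the left-hand side is the closed span
$N$ of $(\Ker Y_{a+b})\Ga_c$ and $\Ga_a(\Ker Y_{b+c})$, and
$N\subset\Ker Y_{a+b+c}$. Let $x\in\Ga_a$, $y\in\Ga_b$ and $w\in\Ga_c$.
By~(a) and~\eqref{twisted} there are $y',y''\in\Ga_b$ such that
\[
Y_{a+b}(xy)=Y_{a+b}(u_ay')\quad\text{and}\quad
Y_{b+c}(y'w)=Y_{b+c}(y''u_c).
\]
Thus $xyw-u_ay''u_c\in N$. Since also $u_a(\Ker Y_b)u_c\subset N$, the
codimension of $N$ is at most $\dim B$. Therefore $N=\Ker Y_{a+b+c}$.
\end{proof}

Data arise from cocycles on finite dimensional initial spaces, as
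follows.

\begin{propn}\label{cocycle}
Let $\init\ne\{0\}$ be finite dimensional and let $\epsilon>0$. For
$0<s<\epsilon$ let $v_s\in B(\init;\init\ot\Ga_s)$, and put
$T_s(x)=E^xv_s$. Suppose that $T_s(u_s)\to I$ and $\norm{v_s}\to1$ as
$s\to0$, and that
\begin{equation}\label{mult}
T_{s+s'}(xy)=T_s(x)T_{s'}(y)\qquad(x\in\Ga_s,\ y\in\Ga_{s'})
\end{equation}
whenever $s+s'<\epsilon$. Then the family extends to all $s>0$ so
that~\eqref{mult} holds. Moreover there are $K\in B(\init)$ and a datum
$\bB$ with $B\subset B(\init)$ such that $T_s(x)=Y_s(x)e^{sK}$ for all
$s>0$ and $x\in\Ga_s$.
\end{propn}

\begin{proof}
Condition~\eqref{mult} says that $v_{s+s'}=(v_s\ot I)v_{s'}$. Define
$v_s$ for large $s$ by composing over a fine partition. The result is
independent of the partition, as one sees from a common refinement.

The maps $\Theta_s(a)=v_s^*(a\ot I)v_s$ form a semigroup on $B(\init)$.
The difference $\Theta_s-T_s(u_s)^*(\cdot)T_s(u_s)$ is completely
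positive, and its value at $I$ tends to $0$ by hypothesis. So $\Theta$ is
continuous at $0$ and has a bounded generator. It follows that
$\norm{v_s}\le e^{\gamma s}$ for some $\gamma$.

Now put $V_s=e^{-\gamma s}v_sE^{u_s}$ on $\init\ot\Ga_s$, and ampliate it
to $\init\ot\Ga_\infty$. This is an adapted family of contractions, and
\[
E^{\e{f_{[0,s[}}}V_sE_{\e{g_{[0,s[}}}=e^{-\gamma s}T_s(\e{f_{[0,s[}}).
\]
By~\eqref{mult} and the criterion of Section~1.3, $V$ is a left cocycle,
and its semigroup $P^{0,0}$ is norm continuous. So by~\eqref{affine},
after absorbing $\gamma$ into $K$,
\[
T_s(\e{c_{[0,s[}})=\exp s(K+E^cL),\qquad c\in\noise .
\]
Let $\delta=[K,\cdot\,]$ and $\ell^c=E^cL$, and let $B$ be the unital
algebra generated by the operators $\delta^j(\ell^c)$. For a step
function $f$, the function $s\mapsto T_s(\e{f_{[0,s[}})e^{-sK}$
solves~\eqref{ode}. The result follows by totality of these exponential
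vectors.
\end{proof}

\subsection{The cocycle of a subproduct system}

We now show that every finite dimensional subproduct system is built from
the systems $S^\bB$. The cocycle acts on one of its own fibres.

\begin{thm}\label{structure}
Let $S$ be a subproduct system in $\Ga$ for which $d(t):=\dim S_t$ is
finite for all $t>0$.
\begin{enumerate}
\item[(a)] If $d$ is constant and nonzero on an interval
$]t-\epsilon,t]$, then there is a datum $\bB$ such that
\[
S^\bB_s\subset S_s\ \text{ for } s<t,\qquad S^\bB_t=S_t,\qquad
S^\bB_s\supset S_s\ \text{ for } s>t .
\]
\item[(b)] The function $d$ is nonincreasing. Thus \textup{(a)} applies
at every $t$ with $S_t\ne\{0\}$, apart from a set with no accumulation
point in $]0,\infty[$.
\end{enumerate}
\end{thm}

\begin{proof}
For $s\le t$ let $\lambda_s:\Ga_t=\Ga_s\ot\Ga_{t-s}\to\Ga_{t-s}$ be the
slice of the first factor against $u_s$, where $\Ga_0=\Comp$. For
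$y\in\Ga_s$ we also have the slice $E^y:\Ga_{t-s}\ot\Ga_s\to\Ga_{t-s}$ of
the last factor. Both map $S_t$ into $S_{t-s}$ when $s<t$. Slices at
opposite ends commute, provided that their lengths add up to at most $t$.
In $\Ga_\infty$, the maps $\lambda_s$ and $E^{u_s}$ are the second
quantisations of the left shift and of restriction to $[0,t-s[$.
Therefore, as $s\to0$,
\begin{equation}\label{near identity}
\lambda_sz\to z\quad\text{and}\quad E^{u_s}z\to z,
\end{equation}
uniformly for $z$ in the unit ball of $S_t$. In particular $\lambda_s$ is
injective on $S_t$ for small $s$, so
\begin{equation}\label{left}
d(t-s)\ge d(t)\quad\text{for all sufficiently small } s>0 .
\end{equation}

(a) Put $\init=S_t$. Reducing $\epsilon$, we may suppose that
$\lambda_s:\init\to S_{t-s}$ is bijective for $s<\epsilon$. Using the
inclusion $\init\subset S_{t-s}\ot\Ga_s$, define
\[
v_s=(\lambda_s^{-1}\ot I)|_\init:\init\to\init\ot\Ga_s .
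\]
The corresponding operators $T_s(y)$ satisfy
\begin{equation}\label{transfer}
E^yz=\lambda_sT_s(y)z\qquad(z\in\init,\ y\in\Ga_s).
\end{equation}
For $x\in\Ga_s$ and $y\in\Ga_{s'}$, with $s+s'\le t$, it follows that
\begin{equation}\label{iterate}
E^{xy}z=E^x\lambda_{s'}T_{s'}(y)z=\lambda_{s'}E^xT_{s'}(y)z
=\lambda_{s+s'}T_s(x)T_{s'}(y)z .
\end{equation}
This gives~\eqref{mult} when $s+s'<\epsilon$, and the other hypotheses of
Proposition~\ref{cocycle} follow from~\eqref{near identity}. Let $K$ and
$\bB$ be as provided there. By repeating~\eqref{iterate} we see that
\eqref{transfer} holds for all $s\le t$. At $s=t$ it reads
\begin{equation}\label{coefficient}
\ip yz=\ip{u_t}{Y_t(y)e^{tK}z}\qquad(z\in\init,\ y\in\Ga_t).
\end{equation}
Hence $S_t\subset(\Ker Y_t)^\perp=S^\bB_t$.

Next let $s<t$, let $y\in\Ga_s$ be orthogonal to $S_s$, and let
$z\in\init$. For every $x\in\Ga_{t-s}$ the vector $xy$ is orthogonal to
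$S_t$, so $\ip{u_t}{T_{t-s}(x)T_s(y)z}=0$. By Lemma~\ref{datum}(a) the
operators $T_{t-s}(x)$ fill out $Be^{(t-s)K}$. Thus
$z':=e^{-sK}T_s(y)z$ satisfies $\ip{u_t}{ae^{tK}z'}=0$ for all $a\in B$,
and $z'=0$ by~\eqref{coefficient}. Therefore $Y_s(y)=0$, which proves
that $S^\bB_s\subset S_s$. Taking $s$ close to $t$ gives
$\dim B\le d(t)$, and so $S_t=S^\bB_t$.

Finally let $s>t$ and put $a=\min\{t/2,s-t\}$. Then
\[
S_s\subset(S_t\ot\Ga_{s-t})\cap(\Ga_a\ot S_{s-a}).
\]
By Lemma~\ref{datum}(b), the inclusion $S_{s-a}\subset S^\bB_{s-a}$
implies that $S_s\subset S^\bB_s$. The last assertion of~(a) follows by
induction, in steps of $t/2$.

(b) Every open interval has an open subinterval on which $d$ is bounded.
Otherwise~\eqref{left} would provide nested compact intervals $I_k$ with
$d\ge k$ on $I_k$, and $d$ would be infinite at a common point. At a
point of such a subinterval where $d$ is greatest, \eqref{left} shows
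that $d$ is constant immediately to the left.

Now let $s<t$ with $d(t)\ge1$. By~\eqref{left} there is an open
subinterval of $]s,t[$ on which $d\ge d(t)$. By the previous paragraph it
contains a point $t'$ at which~(a) applies. For the corresponding datum,
$d(s)\ge\dim B=d(t')\ge d(t)$. So $d$ is nonincreasing and, being integer
valued, it has finitely many discontinuities in each interval
$[\epsilon,\infty[$.
\end{proof}

\section{Classification}

Two data over the same space $\noise$ are \emph{isomorphic} if there is
an algebra isomorphism which intertwines the derivations and carries
$\ell$ to $\ell'$. Two subproduct systems are \emph{isomorphic} if an
isomorphism of the Arveson systems that they generate carries one onto
the other.

\begin{thm}\label{classification}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The map $\bB\mapsto S^\bB$ is a bijection from the isomorphism
classes of data with $\dim B=n$ onto the subproduct systems in $\Ga$ all
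of whose fibres have dimension $n$.
\item[(b)] $S^\bB$ generates $\Ga$ if and only if $\ell^c\notin\Comp1$
for every nonzero $c\in\noise$.
\item[(c)] Suppose that $S^\bB$ and $S^{\bB'}$ generate $\Ga$. They are
isomorphic if and only if there are a unitary $U$ on $\noise$ and a
vector $c\in\noise$ such that $\bB'$ is isomorphic to
\[
\bigl(B,\ \delta-[\ell_U^c,\cdot\,],\ \ell_U+1\ot c\bigr),
\quad\text{where }\ell_U=(\id\ot U)\ell .
\]
\item[(d)] A nonzero subproduct system in any Arveson system, with fibres
of dimension at most $n$, generates a type~\textup{I} system of index at
most $n-1$. Each index $1,\dots,n-1$ is attained by a system of constant
dimension $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $d\equiv n$ then the inclusions in Theorem~\ref{structure}(a) are
equalities, so the map is onto. Suppose that $S^\bB=S^{\bB'}$. Then $Y_t$
and $Y'_t$ are surjections with the same kernel, so $Y'_t=\chi_t\circ Y_t$
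for a linear bijection $\chi_t:B\to B'$. Since $Y_{t+s}(xu_s)=Y_t(x)$,
the map $\chi=\chi_t$ does not depend on $t$, and $\chi(1)=1$.
By~\eqref{twisted},
\[
\chi(a\,\sigma_s(b))=\chi(a)\,\sigma'_s(\chi(b))\qquad(a,b\in B,\ s>0).
\]
Letting $s\to0$ shows that $\chi$ is multiplicative, and taking $a=1$
shows that it intertwines the derivations. Finally
$\chi(\ell^c)=\ell'^{\,c}$, by~\eqref{ode} at $t=0$. Conversely,
isomorphic data clearly give the same system.

(b) Suppose that $\ell^e=\kappa1$ for a unit vector $e$. Factorise
$\Ga_t$ according to $\noise=e^\perp\oplus\Comp e$. By~\eqref{ode}, every
vector of $S^\bB_t$ is a simple tensor with second factor
$\e{\kappa e\tot}$. So $S^\bB$ lies in a proper product subsystem.

Conversely, suppose that $S^\bB$ generates a proper subsystem $\cD$. By
Theorem~\ref{bhat}, $\cD$ is generated by the units $\e{c\tot}$ that it
contains. The differences of the corresponding vectors $c$ are not total
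in $\noise$. For if they were, a Weyl automorphism would turn these
vectors into a total set containing $0$, and we would have $\cD=\Ga$. So
there is a unit vector $e$ such that $\ip ec$ has the same value $\kappa$
for all these $c$. It follows that
$\ip{\e{e\tot}}z=e^{\kappa t}\ip{u_t}z$ for all $z\in\cD_t$. Therefore
$Y_t(\e{e\tot})=e^{\kappa t}1$, and $\ell^e=\kappa1$ by~\eqref{ode}.

(c) By~(a) it suffices to compute the action of the automorphisms of
$\Ga$. Phases act trivially, and the second quantisation of $U$ replaces
$\ell$ by $\ell_U$. For a Weyl operator,
\[
\ip{\e f}{W(c\tot)z}=e^{-t\norm c^2/2}\,
e^{\int_0^t\ip{f(s)}c\,ds}\,\ip{\e{f-c\tot}}z .
\]
Let $Z_t=Y^{-c}_t$, which is invertible. By~\eqref{twisted}
and~\eqref{ode}, $\sigma'_t=Z_t\sigma_t(\cdot)Z_t^{-1}$ defines a
semigroup of automorphisms with generator $\delta-[\ell^c,\cdot\,]$.
Differentiation shows that
\[
t\mapsto e^{\int_0^t\ip{f(s)}c\,ds}\,Y^{f-c}_tZ_t^{-1}
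\]
solves~\eqref{ode} with $\sigma'$ and $\ell+1\ot c$ in place of $\sigma$
and $\ell$. So $W(c\tot)S^\bB_t$ is the fibre determined by the
transformed triple. That triple is a datum, because this fibre has
dimension $\dim B$.

(d) By Theorem~\ref{bhat} we may suppose that $S$ generates $\Ga$. By
Theorem~\ref{structure} the dimension is constant near $0$, and there is
a datum with $\dim B\le n$ such that $S_s=S^\bB_s$ for all small $s$.
Hence $S^\bB$ also generates $\Ga$. By~(b), the conjugate linear map
$c\mapsto\ell^c+\Comp1$ from $\noise$ to $B/\Comp1$ is injective, so
$\dim\noise\le n-1$.

Given $1\le k\le n-1$, choose distinct points $c_1,\dots,c_n$ whose
affine span is $\noise=\Comp^k$. Take $B=\Comp^n$, $\delta=0$ and
$\ell=(c_1,\dots,c_n)$. This is a datum which satisfies the condition
in~(b).
\end{proof}

When $n=2$ the index is $1$, as Tsirelson found (\cite{TsDim}), and there
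are two algebras. For $B=\Comp\oplus\Comp$ the derivation vanishes and
the fibres are spanned by two units. For $B=\Comp[x]/(x^2)$, with
$\delta x=\kappa x$ and $\ell=x$, the fibre $S_t$ is spanned by the vacuum
and the one-particle vector $s\mapsto e^{\kappa s}$.

Noncommutative algebras first appear when $n=3$. Let $B$ be the algebra
of upper triangular $2\times2$ matrices, with matrix units $e_{ij}$, and
take $\noise=\Comp^2$, $\delta=0$ and
$\ell=e_{11}\ot c_1+e_{12}\ot c_2$ for a basis $c_1,c_2$. The resulting
three dimensional system has index $2$.

Finite dimensionality alone does not bound the index. Let
$(c_j)_{j\ge1}$ be an orthonormal basis of $\noise$, and let $S_t$ be
spanned by the vacuum and the constant one-particle vectors $(c_j)\tot$
with $j\le1/t$. This subproduct system has finite dimensional fibres, and
it generates the Fock system of infinite index.

\end{document}
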